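\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}{\Large\bf Divergent products of intertwining operators for vertex operator algebras rational in the sense of Huang and Lepowsky}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The tensor functors of Huang and Lepowsky exist for every vertex operator algebra with finitely many irreducible modules, completely reducible modules and finite fusion rules. Their associativity isomorphisms require in addition that products of intertwining operators converge for $|z_1|>|z_2|>0$. We prove that this does not follow from the other hypotheses. For every $\epsilon>0$ we construct a simple, self-contragredient, strongly finitely generated vertex operator algebra of CFT type which is rational in the above sense, together with two intertwining operators among irreducible modules whose product diverges whenever $|z_2|\ge\epsilon|z_1|$. The examples are fixed-point subalgebras of a $\beta\gamma$ system under finite nilpotent groups. Their tensor functors are not associative.
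\end{abstract}

\section{Introduction}

Following [HL1], call a vertex operator algebra $V$ \emph{rational in the sense of Huang and Lepowsky} if it has finitely many irreducible modules, every module is completely reducible, and all fusion rules are finite. Here modules have finite-dimensional weight spaces. For such $V$, Huang and Lepowsky constructed the $P(z)$ and $Q(z)$-tensor functors [HL1, HL2]. Under the same hypothesis Li showed that these functors are left adjoint to the functors given by his regular representations [L3, L4].

To obtain a tensor category one needs associativity isomorphisms. Huang constructed them in [H1] under an additional assumption, the convergence and extension property. Its first requirement is that for intertwining operators $\Y_1,\Y_2$ the series
\begin{equation}\label{product}
\la m',\Y_1(m_1,z_1)\Y_2(m_2,z_2)m_0\ra
\end{equation}
converge absolutely when $|z_1|>|z_2|>0$. This raises a basic question: is convergence a consequence of the rationality condition under which the theory was set up?

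The answer is positive under stronger assumptions. Huang proved the convergence and extension property when the modules are $C_1$-cofinite [H2]; see [HLZ] for the logarithmic case and [H3] for a survey. Recently Dong, Gao, Ren and Zhu proved that a simple, strongly finitely generated vertex operator algebra of CFT type is $C_2$-cofinite if it is rational in the sense of Zhu [Z], that is, if all its $\N$-gradable weak modules are completely reducible [DGRZ]. Convergence then follows from [H2]. We know of no earlier example, rational in the sense of Huang and Lepowsky, for which (\ref{product}) diverges.

In this paper we answer the question in the negative, within the same class of simple, strongly finitely generated algebras of CFT type. The radius of convergence of (\ref{product}) in $z_2/z_1$ can be made as small as one wishes (Theorem \ref{main}). Thus it is not only the analytic extension that fails: the series diverges inside the region where the theory needs it to converge. For the same algebras the tensor functors admit no associativity isomorphisms (Theorem \ref{nonassoc}).

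The examples are fixed-point subalgebras $U^G$ of a $\beta\gamma$ system $U$. Most of the work goes into showing that $U^G$ is rational in the sense of Huang and Lepowsky when $G$ is finite, nilpotent and contains $-1$ (Theorem \ref{rational}). For this we extend modules and intertwining maps from $U^G$ to twisted ones for $U$. Such results are familiar in orbifold theory under regularity or tensor category hypotheses [CM, DRX, Mc], and the method of proceeding by cyclic steps comes from [Mi, CM]; see also [R]. Those hypotheses are not available here, so we argue directly with rational functions, in the manner of [L3] and [FS].

The source of the divergence has precedents in physics. Correlation functions of $\beta\gamma$ systems have theta functions in their denominators [VV], and correlation functions of fermionic twist fields are isomonodromic tau functions [SMJ, GM], which may vanish. We use no formula from these works. Instead we write down a function on an elliptic curve which, at one small value of $z_2/z_1$, forces every solution of the Ward identities to vanish.

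Our algebras are not rational in Zhu's sense, as [DGRZ] and [H2] show. In particular we do not settle whether rationality in Zhu's sense implies $C_2$-cofiniteness without strong finite generation, the case left open in [DGRZ].

Section 2 collects the facts we need about $U$ and its twisted modules. Sections 3 and 4 treat the modules and the fusion rules of $U^G$. The divergent product is constructed in Section 5, and Section 6 concerns the tensor functors.

\section{The $\beta\gamma$ system and its twisted modules}

Our conventions for vertex operator algebras, modules and intertwining operators are those of [FHL]. Let $E$ be a finite-dimensional complex vector space and give $H=E\oplus E^*$ its standard symplectic form. The \emph{$\beta\gamma$ system} $U$ is the vertex algebra generated by $H$, with
\begin{equation}\label{ccr}
[u_m,v_n]=(u,v)\delta_{m+n,-1}\qquad(u,v\in H).
\end{equation}
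We use the conformal vector for which $H$ has weight $\frac12$. Then $U=\bigoplus_{n\in\frac12\N}U_n$, each $U_n$ is finite-dimensional, $U_0=\C\one$, and $U$ is an irreducible $U$-module. The group $GL(E)$ acts on $U$, and $-1$ acts as $(-1)^{2L(0)}$.

Let $W$ be the fixed-point subalgebra of $U$ under a finite subgroup of $GL(E)$. The following is a standard form of the definition of a twisted module (cf. [L2, B]).

\begin{de}
Let $g$ be an automorphism of $W$ of finite order. A \emph{$g$-twisted $W$-module} is a space $M$ with fields $Y(u,x)=\sum_nu_nx^{-n-1}$, linear in $u\in W$, such that $Y(\one,x)=1$ and the following hold for $m\in M$, whenever $N\ge0$ and $u_nv=0$ for all $n\ge N$.

(T1) $Y(u,x)m\in x^{-\alpha}M((x))$ if $gu=e^{2\pi i\alpha}u$.

(T2) $(x_1-x_2)^N[Y(u,x_1),Y(v,x_2)]=0$.

(T3) $\big((x_1-x_2)^NY(u,x_1)Y(v,x_2)m\big)\big|_{x_1=x_2+x_0}=x_0^NY(Y(u,x_0)v,x_2)m$.

\noindent We call $M$ \emph{ordinary} if $L(0)$ acts semisimply, with finite-dimensional eigenspaces and with eigenvalues in $h+\frac1T\N$ for some $h\in\C$ and some integer $T>0$.
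\end{de}

A module in the sense of [FHL] is a direct sum of ordinary ones. If $a$ is an automorphism of $W$, we write $M^a$ for $M$ with $u$ acting by $Y(au,x)$; it is twisted by $a^{-1}ga$.

Given $u^1,\dots,u^k\in W$, choose exponents $N_{ab}$ as in (T2) and put $D=\prod_{a<b}(x_a-x_b)^{N_{ab}}$. The series
\begin{equation}\label{cluster}
u[x_1,\dots,x_k;x]=D\,Y(u^1,x_1-x)\cdots Y(u^k,x_k-x)\one
\end{equation}
is a power series in the $x_a-x$. In a twisted module, $D\,Y(u^1,x_1)\cdots Y(u^k,x_k)m$ does not depend on the order of the fields, and so its exponents in each variable are bounded below. Repeated use of (T3) gives
\begin{equation}\label{taylor}
D\,Y(u^1,x_1)\cdots Y(u^k,x_k)m\big|_{x_a=x+(x_a-x)}=Y(u[x_1,\dots,x_k;x],x)m.
\end{equation}
We also use the standard fact that the submodule generated by $m$ is spanned by the vectors $u_nm$.

Call an element $g\in GL(E)$ of finite order \emph{good} if $-1$ is not one of its eigenvalues. For good $g$ let $F_g$ be the $g$-twisted Fock module. It is the polynomial ring in the modes $u_n$ with $u\in H$ and $n<-\frac12$, and the modes with $n>-\frac12$ act as derivations. It is ordinary and irreducible, and its lowest weight space is spanned by the constant $1$.

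\begin{lem}\label{fock}
If $g$ is good, every ordinary $g$-twisted $U$-module is a finite direct sum of copies of $F_g$. Otherwise there is no nonzero ordinary $g$-twisted $U$-module.
\end{lem}

\begin{proof}
The relations (\ref{ccr}) hold in a twisted module, and $u_n$ lowers weights by $n+\frac12$. The first assertion is the algebraic Stone--von Neumann theorem. If $g$ is not good, the modes $u_{-1/2}$ generate a Weyl algebra which preserves the weight spaces, and this algebra has no nonzero finite-dimensional module.
\end{proof}

From now on $G$ is a finite nilpotent subgroup of $GL(E)$ containing $-1$, and $V=U^G$. Choose normal subgroups $G=G_0\supset G_1\supset\dots\supset G_l=1$ such that each $G_i/G_{i+1}$ is a nontrivial cyclic central subgroup of $G/G_{i+1}$. We shall pass from $V$ to $U$ one step at a time. For a fixed step we write
\[
W=U^{G_{i+1}},\qquad \Gamma=G/G_{i+1},\qquad Z=G_i/G_{i+1}=\la c\ra,\qquad p=|Z|.
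\]
Then $W=\bigoplus_{j\in\Z/p}W^j$, where $c$ acts on $W^j$ as $e^{2\pi ij/p}$. Each $W^j$ is stable under $\Gamma$, and $W^0=U^{G_i}$. We call $j$ the \emph{degree}.

\begin{lem}\label{pair}
For $g\in\Gamma$ and $j\in\Z/p$ there are homogeneous eigenvectors $w\in W^j$ and $\bar w\in W^{-j}$ of $g$, and $N\ge0$, such that $\bar w_{N-1}w=\one$ and $\bar w_nw=0$ for $n\ge N$.
\end{lem}

\begin{proof}
The symmetric algebra of $H$ contains every irreducible representation of $G$, and hence so does $U$. Thus $W^j\neq0$. Choose a homogeneous eigenvector $w\in W^j$ of $g$. Since $U$ is irreducible, $u_{N-1}w=\one$ for some homogeneous $u\in U$ and some $N$. The inverse image of $\la g,c\ra$ in $G$ acts on $w$ by a character. Let $\bar w$ be the component of $u$ for the inverse character. The higher products vanish because $U$ has no negative weights.
\end{proof}

By (T3), in any $g$-twisted $W$-module we then have
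\begin{equation}\label{unit}
m=\big((x_1-x_2)^NY(\bar w,x_1)Y(w,x_2)m\big)\big|_{x_1=x_2}.
\end{equation}

\begin{lem}\label{restrict}
An irreducible twisted $W$-module $M$ is a finite direct sum of irreducible twisted $W^0$-modules.
\end{lem}

\begin{proof}
Let $u\in W^j$ act on $\hat M=M\otimes\C[\Z/p]$ by $Y(u,x)\otimes e^j$. This graded module is isomorphic to $\bigoplus_{a\in Z}M^a$, so it is semisimple of length $p$. Its part of degree $0$ is $M$. A $W^0$-submodule $K\subset M$ generates a graded submodule $\hat K$ whose part of degree $0$ is $K$. Hence $M$ has finite length over $W^0$. Averaging a projection of $\hat M$ onto $\hat K$ over $Z$ makes it preserve degrees, and it then restricts to a projection of $M$ onto $K$.
\end{proof}

\section{The modules for $U^G$}

In this section we show that every irreducible $V$-module occurs in a Fock module and that all $V$-modules are completely reducible. The main step is the following.

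\begin{prop}\label{local}
Let $g\in\Gamma$ and let $M$ be an ordinary $g$-twisted $W^0$-module. Then $M$ is a $W^0$-submodule of a direct sum $\bigoplus_{r\in\Z/p}\tilde M_r$, where $\tilde M_r$ is an ordinary $gc^r$-twisted $W$-module.
\end{prop}

\begin{proof}
Fix a multiple $T$ of $p$ with $g^T=1$, and take $w,\bar w,N$ from Lemma \ref{pair} for $j=1$. Consider lists $u^1,\dots,u^k$ of homogeneous vectors with $u^a\in W^{j_a}$ and $gu^a=e^{2\pi i\alpha_a}u^a$. A set $S$ of indices is \emph{neutral} if $\sum_{a\in S}j_a=0$ in $\Z/p$. For a neutral list and homogeneous $m\in M$, $m'\in M'$, put
\[
P=\la m',Y(u[x_1,\dots,x_k;x_k],x_k)m\ra .
\]
Comparing weights shows that $P\in x_k^d\,\C[[x_1/x_k-1,\dots,x_{k-1}/x_k-1]]$ for some $d$. By the $L(-1)$-derivative property, using another $x_a$ as base point merely re-expands $P$. We regard monomials $x^\mu=\prod_a x_a^{\mu_a}$ as such series by binomial expansion. Up to scalars they are exactly the joint eigenvectors of the commuting operators $\theta_a=x_a\partial/\partial x_a$. We say that $x^\mu$ has \emph{type $r$} if
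\[
\mu_a\in-\alpha_a-rj_a/p+\Z\quad\text{for all }a.
\]

\emph{Step 1: differential equations for $P$.} Split the indices into nonempty neutral sets $S$ and $S'$, and choose $s\in S$, $s'\in S'$. Let $A$ and $B$ be the series (\ref{cluster}) of the two sublists, with base points $x_s$ and $x_{s'}$. Their coefficients lie in $W^0$. Let $D'$ be the product of the factors of $D$ that link $S$ to $S'$. Associativity in $W$ gives $D'\,Y(A,x_s-x_{s'})B=u[x_1,\dots,x_k;x_{s'}]$. We claim that
\begin{equation}\label{split}
P=D'\,\la m',Y(A,x_s)Y(B,x_{s'})m\ra
\end{equation}
in the following sense. The coefficient on the right of each monomial in the variables $x_a-x_s$ $(a\in S)$ and $x_b-x_{s'}$ $(b\in S')$ is a Laurent polynomial in $x_s^{1/T}$ and $x_{s'}^{1/T}$, and its Taylor expansion at $x_s=x_{s'}$ is the corresponding coefficient of $P$. Indeed, by (T1) and (T2) for $M$, this coefficient is such a Laurent polynomial divided by a power of $x_s-x_{s'}$. By (T3) its expansion is the coefficient of $P$, which has no pole at $x_s=x_{s'}$.

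Now substitute $x_a=x_se^{t_a}$ for $a\in S$ and $x_b=x_{s'}e^{t_b}$ for $b\in S'$, with $t_s=t_{s'}=0$. A coefficient of $A$ of order $n$ has weight $n$ plus a constant. Its field, applied to $m$, therefore has exponents at least $-n$ minus a constant, while the substitution supplies a factor $x_s^n$. So the exponents of $x_s$ in (\ref{split}) are bounded below, uniformly over all monomials in the $t$'s. The same holds for $x_{s'}$, and the sum of the two exponents is $d$. Hence only finitely many exponents of $x_s$ occur. This proves that $P$ is annihilated by a polynomial in $\sum_{a\in S}\theta_a$ with simple roots, all lying in $-\sum_{a\in S}\alpha_a+\Z$.

\emph{Step 2: $P$ is a finite sum of monomials, each having a type.} First suppose that the list contains $p$ copies of $w$ and $p$ copies of $\bar w$. The following sets are neutral: a copy of $w$ with a copy of $\bar w$; the $p$ copies of $w$; any other $u^a$ with $j_a$ copies of $\bar w$, where $0\le j_a<p$. Their indicator vectors span $\C^k$. By Step 1 and homogeneity, $P$ is a finite sum of joint eigenvectors of the $\theta_a$. For each monomial that occurs, $\sum_{a\in S}(\mu_a+\alpha_a)\in\Z$ for all the sets $S$ just listed. This says exactly that the monomial has a type.

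In general, adjoin $p$ pairs $\bar w,w$ to the list, using the exponent $N$ within each pair, and then set the two variables of the $b$th pair equal to $y_b$. The enlarged series becomes $P$ times a product of factors $x_a-y_b$ and $y_b-y_{b'}$. The coefficient of a suitable monomial in the $y_b$ of lowest degree is $P$ times a nonzero multiple of a monomial in the $x_a$ with integer exponents. The assertion follows.

\emph{Step 3: the space $\tilde M$.} Let $\cA$ be the tensor algebra on $W\otimes\C[t^{\pm1/T}]$. Write $u_n$ for $u\otimes t^n$ and $Y(u,x)=\sum_n u_nx^{-n-1}$. This algebra is graded by degree and by weight, with $u_n$ of weight $\wt u-n-1$. For a neutral list, define
\[
\la m',Y(u^1,x_1)\cdots Y(u^k,x_k)m\ra
\]
to be the expansion of $P/D$ in nonnegative powers of $x_b/x_a$ for $a<b$. It does not depend on the choice of the $N_{ab}$. Since the weight spaces of $M$ are finite-dimensional, this attaches an operator on $M$ to every word of degree $0$. For $k=1$ it is the given action. Concatenation of words corresponds to composition, as one sees by comparing the components of (\ref{split}) of each fixed total degree in the variables indexed by $S'$. Thus $M$ is an $\cA^0$-module.

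Let $\tilde M=\bigoplus_j\tilde M^j$ be the quotient of $\cA\otimes_{\cA^0}M$ by the largest graded submodule whose part of degree $0$ vanishes. Then $\tilde M^0=M$, and the \emph{test functionals} $v\mapsto\la m',av\ra$, with $a$ a word, separate the vectors of $\tilde M$. Applying a test functional to a product of fields acting on a vector gives an expansion of some $P/D$ in which the exponents of all other variables have been fixed. Consequently $D\,Y(u^1,x_1)\cdots Y(u^k,x_k)v$ becomes a Laurent polynomial in the $x_a^{1/T}$ under each test functional, and it does not depend on the order of the fields. Also (T3) and $Y(\one,x)=1$ hold under each test functional, because the corresponding identities hold for the series (\ref{cluster}).

\emph{Step 4: the weight spaces of $\tilde M$.} Let $0<j<p$ and let $v\in\tilde M^j$ be nonzero of weight $h$. Let $Q$ be the component of weight $h$ of
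\[
D\,Y(\bar w,y_1)Y(w,x_1)\cdots Y(\bar w,y_p)Y(w,x_p)v .
\]
It is homogeneous of a total degree $d_0$ that does not depend on $v$. It is nonzero, because under a test functional the substitution $y_b=x_b$ turns it into $v$ times a nonzero polynomial.

Let $x^\mu y^\nu$ occur in $Q$, and let $h_0$ be a lower bound for the real parts of the weights of $M$. We may move any $j$ of the fields $\bar w$ to the right, and these map $v$ into $M$. Since $D$ is a polynomial, the sum of any $j$ of the $\nu_b$ is at least $h_0-\operatorname{Re}h-C$, with $C$ independent of $v$. In the same way the sum of any $p-j$ of the $\mu_b$ is at least $h_0-\operatorname{Re}h-C$. Averaging gives
\[
d_0=\sum_b\mu_b+\sum_b\nu_b\ge\Big(\frac pj+\frac p{p-j}\Big)(h_0-\operatorname{Re}h-C).
\]
So the weights of $\tilde M$ are bounded below, and all fields on $\tilde M$ are lower truncated.

It follows that each exponent in $Q$ is bounded below in terms of $h$. The monomials of $Q$ therefore lie in a finite set depending only on $h$. Hence one of finitely many words $\bar w_{n_1}\cdots\bar w_{n_j}$, depending only on $h$, is nonzero on $v$. These words embed the weight $h$ space of $\tilde M^j$ in a finite sum of weight spaces of $M$, so it is finite-dimensional.

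\emph{Step 5: the twists.} Say that a mode of $u^a$ has type $r$ if its exponent lies in $-\alpha_a-rj_a/p+\Z$. A mode of $w$ that acts nontrivially has exactly one type. By Step 2, a word containing a mode of $w$ of type $r$ acts as zero unless all its modes have type $r$. Let $\tilde M_r$ be the $\cA$-submodule generated by the images of the modes of $w$ of type $r$. It satisfies (T1) for $gc^r$, so it is a $gc^r$-twisted $W$-module. Formula (\ref{unit}) holds in $\tilde M$ and shows that $\tilde M=\sum_r\tilde M_r$. The sum is direct, since $Y(w,x)$ kills no nonzero vector and has disjoint sets of exponents on the summands. Finally $L(0)$ is the weight grading, because this is so on $M$, which generates $\tilde M$. By Step 4 the modules $\tilde M_r$ are ordinary.
\end{proof}

\begin{thm}\label{modules}
Every $V$-module is completely reducible. The irreducible $V$-modules are the irreducible summands of the $F_g$ with $g\in G$ good, and there are finitely many of them.
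\end{thm}

\begin{proof}
Applying Proposition \ref{local} at each step and then Lemma \ref{fock}, we embed any ordinary $V$-module in a finite direct sum of modules $F_g$. Applying Lemma \ref{restrict} at each step shows that $F_g$ is a finite direct sum of irreducible $V$-modules.
\end{proof}

\section{Intertwining maps and the fusion rules of $U^G$}

We next extend intertwining maps in the same stepwise fashion. Put $X=\C\setminus\{0,1\}$. We use the upper half-plane as base point for $\pi_1(X)$, and on it we take the branches of $x^n$ and $(x-1)^n$ with arguments between $0$ and $\pi$. Let $\rho$ be a representation of $\pi_1(X)$ in $\Gamma$. Denote by $\rho_0,\rho_1,\rho_\infty$ its values on positively oriented circles about $0$, about $1$, and of large radius. The pair $(\rho_0,\rho_1)$ is arbitrary and determines $\rho$.

A \emph{section} of $W$ is a multivalued holomorphic function $s$ on $X$ with values in a finite-dimensional subspace of $W$, with monodromy $\rho$, and with at most polynomial growth at $0,1,\infty$. These are the regular sections of algebraic vector bundles on the affine curve $X$. In particular we can prescribe any finite jet of $s$ at a point of $X$, or finitely many terms of its expansion at one of the three punctures.

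\begin{de}
Let $M_0,M_1,M_\infty$ be ordinary $W$-modules twisted by $\rho_0,\rho_1,\rho_\infty$. A \emph{block} for $W$ is a linear functional $\psi$ on $M_\infty'\otimes M_1\otimes M_0$ such that, for every section $s$ and all vectors, the three series
\[
\psi(m',m_1,Y(s(x),x)m_0),\quad \psi(m',Y(s(x),x-1)m_1,m_0),\quad \psi(m'Y(s(x),x),m_1,m_0)
\]
are the expansions at $0$, $1$ and $\infty$ of one rational function regular on $X$. Here $s$ is expanded at the point in question, and $m'A$ denotes the transposed action.
\end{de}

Let $s^{(0)},s^{(1)},s^{(\infty)}$ be the operators on $M_0,M_1,M_\infty'$ given by the coefficients of $x^{-1}$, $(x-1)^{-1}$, $x^{-1}$ in these three fields. By the residue criterion for rationality, $\psi$ is a block if and only if it vanishes on the image of $s^{(0)}+s^{(1)}-s^{(\infty)}$ for all $s$. For $V$ the blocks are the $P(1)$-intertwining maps. By [HL2, Proposition 12.2] they correspond bijectively to intertwining operators, through
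\begin{equation}\label{intertwiner}
\la m',\Y(m_1,x)m_0\ra=x^{\wt m'-\wt m_1-\wt m_0}\,\psi(m',m_1,m_0).
\end{equation}

In the next two statements $M_0,M_1,M_\infty$ are ordinary twisted $W$-modules. The first two are twisted by $\rho_0$ and $\rho_1$, and $M_\infty$ is twisted by some element $\rho_\infty c^r$. We let $\psi$ be a block for $W^0$ on these modules.

\begin{lem}\label{rationalfn}
Let $s_a$ be a section of $W^{j_a}$ for $1\le a\le k$, with $\sum_aj_a=0$. The three series obtained from $\psi$ by letting the fields of $s_1(x_1),\dots,s_k(x_k)$ all act on $m_0$, all on $m_1$, or all on $m'$, are expansions of one rational function $R$ with poles only at $x_a=0$, $x_a=1$ and $x_a=x_b$. If $c^r\ne1$, then $\psi=0$.
\end{lem}

\begin{proof}
Let $P_0,P_1,P_\infty$ be the three series multiplied by $D$ and by $\prod_a(x_a(x_a-1))^n$. For large $n$, the series $P_0$ is a power series in the $x_a$ and $P_1$ is a power series in the $x_a-1$. The exponents in $P_\infty$ are bounded above.

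Form the series (\ref{cluster}) with $u^a=s_a(x_a)$, expanding $s_a(x_a)$ about $x$ as well. Its coefficients are sections of $W^0$. By (\ref{taylor}) and the block condition, the coefficients of any given monomial in the $x_a-x$ in $P_0,P_1,P_\infty$ are expansions of one rational function of $x$. This function is regular at $0$ and $1$, so it is a polynomial. For a monomial of order $e$, the expansion at $\infty$ shows that the degree of this polynomial is at most $C-e$, with $C$ independent of the monomial. Hence only finitely many coefficients are nonzero, and they assemble to a polynomial in $x_1,\dots,x_k$. Taylor expansion along the diagonal is injective on each of the three kinds of series, because their homogeneous components are finite sums of monomials. So $P_0,P_1,P_\infty$ all equal this polynomial.

Suppose $c^r\ne1$. If $j_1=1$, the exponents of $x_1$ in $P_\infty$ are not integers, and so $R=0$. Take $k=2$ and homogeneous sections whose values at some point are the vectors $w,\bar w$ of Lemma \ref{pair}. The leading coefficient of $R$ at $x_1=x_2$ is then a nonzero function times $\psi(m',m_1,m_0)$. Hence $\psi=0$.
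\end{proof}

\begin{prop}\label{global}
If $c^r=1$, then $\psi=\sum_{a_1,a_0\in Z}\psi^{a_1,a_0}$, where $\psi^{a_1,a_0}$ is a block for $W$ on $M_\infty'\otimes M_1^{a_1}\otimes M_0^{a_0}$.
\end{prop}

\begin{proof}
Take a list of sections of total degree $0$ and divide it into three ordered sublists, attached to $0$, $1$ and $\infty$. Let $j_0$ and $j_1$ be the degrees of the first two. Applying the corresponding operators $s^{(0)}$, $s^{(1)}$, $s^{(\infty)}$ to $m_0,m_1,m'$ gives vectors $v_0,v_1,v'$. Take the corresponding iterated residues of the function $R$ of Lemma \ref{rationalfn}, where at $\infty$ we take the coefficient of $x^{-1}$. Residues at different points commute.

We claim that the resulting number is a linear function $\psi_{j_1,j_0}(v',v_1,v_0)$ of each of the three vectors. Indeed, after the residues at $0$ are taken, we have a rational function of the remaining variables. Its expansion at $0$ is obtained by letting the remaining fields act on $v_0$. Thus it depends only on $v_0$, and linearly. The same argument applies at $1$ and at $\infty$. By (\ref{unit}) and (T2), the operators of any given degree have images spanning the module on which they act. So $\psi_{j_1,j_0}$ is defined on all of $M_\infty'\otimes M_1\otimes M_0$. Empty lists give $\psi_{0,0}=\psi$.

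Now let $s$ be a section of $W^j$. Choose the sublist at $\infty$ of degree $-j_0-j_1-j$, insert $s(x)$ in $R$, and take all residues except that in $x$. We obtain a rational function of $x$ regular on $X$. By the definition of the functionals, its three expansions are
\begin{gather*}
\psi_{j_1,j_0+j}(v',v_1,Y(s(x),x)v_0),\qquad\psi_{j_1+j,j_0}(v',Y(s(x),x-1)v_1,v_0),\\
\psi_{j_1,j_0}(v'Y(s(x),x),v_1,v_0).
\end{gather*}
For $a_1=c^{n_1}$ and $a_0=c^{n_0}$, the functionals
\[
\psi^{a_1,a_0}=p^{-2}\sum_{j_1,j_0}e^{-2\pi i(n_1j_1+n_0j_0)/p}\,\psi_{j_1,j_0}
\]
therefore have the required properties.
\end{proof}

It remains to compute the blocks for $U$ itself. Let $\rho$ take values in $G$, with $\rho_0,\rho_1,\rho_\infty$ good. A nonzero section of $H$ is called a \emph{zero mode} if all exponents in its expansions at the finite punctures are greater than $-\frac12$, and all exponents at $\infty$ are less than $-\frac12$. Equivalently, its operators $s^{(0)},s^{(1)},s^{(\infty)}$ annihilate the lowest weight vectors of the Fock modules. We shall use the following observation for three and for four punctures.
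\begin{equation}\label{surj}
\text{\parbox{0.8\textwidth}{A nonzero linear combination of annihilation modes acts surjectively on a tensor product of Fock modules and their duals.}}
\end{equation}
The reason is that it acts on a polynomial ring as a nonzero derivation with constant coefficients.

\begin{prop}\label{free}
If $\rho$ has a zero mode, every block for $U$ on $F_{\rho_\infty}'\otimes F_{\rho_1}\otimes F_{\rho_0}$ vanishes. Otherwise the space of blocks is one-dimensional, and a nonzero block is nonzero on the tensor product of the lowest weight vectors.
\end{prop}

\begin{proof}
The first assertion follows from (\ref{surj}). Let $\cH$ be the direct sum of the spaces of formal sections of $H$ at the three punctures. Let $\cH_+$ be the subspace defined by the above inequalities on exponents, and let $\cS\subset\cH$ be the space of global sections. The inequalities define a vector bundle $\mathcal B$ on $\mathbb P^1$ with
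\[
H^0(\mathcal B)=\cS\cap\cH_+,\qquad H^1(\mathcal B)=\cH/(\cS+\cH_+).
\]
Since the monodromies are good, the symplectic form identifies $\mathcal B$ with $\mathcal B^*\otimes\Omega^1$. Indeed, the extreme exponents for dual eigenvectors add up to $0$ at a finite puncture and to $-2$ at $\infty$. If there is no zero mode, Serre duality gives $\cH=\cS\oplus\cH_+$. The operators $s^{(0)}+s^{(1)}-s^{(\infty)}$, $s\in\cS$, commute by the residue theorem. So the tensor product is a free module of rank one over the symmetric algebra of $\cS$, generated by the lowest weight vector. Up to a scalar there is thus exactly one nonzero functional $\psi$ satisfying the block condition for sections of $H$, and it is nonzero on that vector.

We check that $\psi$ satisfies the condition for all sections of $U$. Let $s_1,\dots,s_k$ be sections of $H$. Let each field act at any one of the three punctures, and multiply by $D=\prod_{a<b}(x_a-x_b)$. Fix coefficients in all variables but one. By (T2), the three series in the remaining variable are expansions of a rational function whose pole orders are bounded independently of those coefficients. Treating the variables one at a time, we see that all the series are expansions of one rational function regular on $X^k$. By (\ref{taylor}), the coefficients of the series (\ref{cluster}) for $u^a=s_a(x_a)$ satisfy the block condition. Now $H$ generates $U$ and the jets of the $s_a$ are arbitrary. So those coefficients which take values in $U_{\le n}=\bigoplus_{h\le n}U_h$ span $U_{\le n}$ at each point of $X$. They therefore generate the sections of $U_{\le n}$ over the ring of regular functions on $X$.
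\end{proof}

\begin{thm}\label{rational}
Let $G\subset GL(E)$ be a finite nilpotent group containing $-1$. Then $V=U^G$ is a simple, self-contragredient, strongly finitely generated vertex operator algebra of CFT type, and it is rational in the sense of Huang and Lepowsky.
\end{thm}

\begin{proof}
The weights of $V$ are integers because $-1\in G$, and $V_0=\C\one$. For a nonzero homogeneous $v\in V$ we have $u_nv=\one$ for some $u\in U$ and some $n$, and averaging $u$ over $G$ shows that $V$ is simple. Since $L(1)U_1=0$, the algebra $V$ is self-contragredient by [L1]. Linshaw proved that $U^K$ is strongly finitely generated for every reductive subgroup $K\subset GL(E)$ [Lin], which applies to $G$.

By Theorem \ref{modules}, it remains to show that the blocks for $V$ on any three Fock modules form a finite-dimensional space. For $a\in G$ we have $F_g^a\cong F_{a^{-1}ga}$. Hence Lemma \ref{rationalfn} and Proposition \ref{global}, applied at each step, show that this space lies in a finite sum of spaces of blocks for $U$ on Fock modules. Each of those has dimension at most one by Proposition \ref{free}.
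\end{proof}

\section{A divergent product of intertwining operators}

Put $\zeta=e^{2\pi i/3}$ and $E=\C^3$, and let $q$ be a large power of $3$. Let $G$ be generated by $-1$, a cyclic permutation matrix of order $3$, and the diagonal matrices whose entries are $q$th roots of unity. It is the product of $\{\pm1\}$ with a $3$-group $G'$, so it is nilpotent. All elements of $G'$ have odd order and hence are good.

Let $\Lambda=\Z+\Z\zeta$. The elliptic curve $\C/\Lambda$, with coordinate $u$, is the curve $y^3=x(x-1)$, where $x$ is the quotient map for $u\mapsto\zeta u$. It is ramified at points $P_0=0$, $P_1$, $P_\infty$ over $0,1,\infty$, and $y$ has divisor $P_0+P_1-2P_\infty$. Near $P_0$ choose a coordinate $\xi$ with $x=\xi^3$. Then $\xi(\zeta u)=\zeta\xi(u)$.

The Weierstrass function $\sigma$ of $\Lambda$ satisfies
\[
\sigma(u+\ell)=\pm e^{\pi\bar\ell(u+\ell/2)/A}\sigma(u)\qquad(\ell\in\Lambda),
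\]
where $A=\sqrt3/2$. For small $v$ put $\tau=\xi(v)$, $\lambda=\tau^3$ and $b=(\zeta-1)v/3$, and define
\begin{equation}\label{f}
f(u)=\left(\frac{\sigma(u-v)}{\sigma(u-\zeta v)}\right)^{1/3}\frac{\sigma(u-b+1/q)}{\sigma(u)}\,\frac{e^{-\pi u/(Aq)}}{y(u)} .
\end{equation}
The cube root is single-valued outside small discs about the lattice points, and we take the branch that tends to $1$ as $v\to0$. Translation by $\ell=m+n\zeta$ multiplies the first two factors by $e^{\pi\bar\ell b/A}$ and $e^{\pi\bar\ell(1/q-b)/A}$. So it multiplies $f$ by
\[
\kappa(\ell)=e^{\pi(\bar\ell-\ell)/(Aq)}=e^{-2\pi in/q},
\]
which does not depend on $v$. Near $P_0$ we have
\begin{equation}\label{near}
f=\left(\frac{\xi-\tau}{\xi-\zeta\tau}\right)^{1/3}\xi^{-2}\,\varphi(\xi,\tau),
\end{equation}
with $\varphi$ holomorphic for $|\xi|,|\tau|<\delta$, where $\delta>0$ is independent of $q$.

The monodromy of $f$ defines a local system of rank one on the curve with $v$ and $\zeta v$ removed, with values in the $q$th roots of unity. Its direct image under $x$ is a local system on $\C\setminus\{0,\lambda,1\}$ with fiber $E$ and monodromy in $G'$. The values of $f$ on the three sheets form a section $s$ of it. For small $\tau>0$, using the upper half-plane as base point, let $g_0,g_\lambda,g_1,g_\infty$ be the local monodromies. Let $g$ be the monodromy along a circle enclosing $0$ and $\lambda$ but not $1$. These elements do not depend on $\tau$. We obtain two representations of $\pi_1(X)$:
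\[
\rho^{\rm out}\text{ with monodromies }(g,g_1,g_\infty),\qquad \rho^{\rm in}\text{ with monodromies }(g_0,g_\lambda,g).
\]
The second is taken in the variable $x/\lambda$.

\begin{lem}\label{nozero}
Neither $\rho^{\rm out}$ nor $\rho^{\rm in}$ has a zero mode.
\end{lem}

\begin{proof}
Sections of a direct image are functions on the threefold cover. At a branch point where the rank one system is unramified, the exponents in $x$ lie in $\frac13\Z$. There the condition for a zero mode allows at most a simple pole over a finite point, and requires a zero of order at least two over $\infty$.

The system $\rho^{\rm out}$ is the direct image of $\kappa$. If $h$ is a zero mode with values in $E$ or $E^*$, then $yh$ is an entire function with multipliers $\kappa^{\pm1}$. It is bounded, hence constant, hence zero because $\kappa\ne1$.

For $\rho^{\rm in}$ the cover has coordinate $t=\xi/\tau$. A zero mode has the form $\big((t-1)/(t-\zeta)\big)^{\pm1/3}h(t)$ with $h$ rational. The only finite pole allowed for $h$ is a simple one at $0$, and $h$ must vanish to order two at $\infty$. So $h=0$.
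\end{proof}

By Proposition \ref{free} there are nonzero blocks $\psi^{\rm out}$ and $\psi^{\rm in}$ for $U$. They are in particular blocks for $V$. By (\ref{intertwiner}) they give intertwining operators $\Y_1$ and $\Y_2$ for $V$, of types $\binom{F_{g_\infty}}{F_{g_1}\,F_g}$ and $\binom{F_g}{F_{g_\lambda}\,F_{g_0}}$. For $\mathbf m=m'\otimes m_1\otimes m_2\otimes m_0$ put
\begin{align}
\Psi_\lambda(\mathbf m)&=\la m',\Y_1(m_1,1)\Y_2(m_2,\lambda)m_0\ra\notag\\
&=\sum_e\psi^{\rm out}(m',m_1,\lambda^{L(0)}e)\,\psi^{\rm in}(e^*,\lambda^{-L(0)}m_2,\lambda^{-L(0)}m_0),\label{sew}
\end{align}
where $e$ runs over a homogeneous basis of $F_g$ and $e^*$ is the dual basis. This is a power of $\lambda$ times a formal Laurent series in a root of $\lambda$. When all four vectors have lowest weight, its first coefficient is nonzero by Proposition \ref{free}.

The expansions of $s$ at the four punctures give an operator
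\[
s_\tau=s^{(0)}+s^{(\lambda)}+s^{(1)}-s^{(\infty)}
\]
on the tensor product. For fixed $\mathbf m$, the vector $s_\tau\mathbf m$ is a finite linear combination of fixed vectors. By (\ref{f}) and (\ref{near}), after decreasing $\delta$ if necessary, its coefficients are powers of $\tau$ times functions holomorphic for $|\tau|<\delta$.

\begin{lem}\label{ward}
We have $\Psi_\lambda(s_\tau\mathbf m)=0$ as a formal series.
\end{lem}

\begin{proof}
For fixed $u$, expand (\ref{f}) in powers of $\tau$. Each coefficient has multipliers $\kappa$ and poles only at $P_0$ and $P_1$, so it is a section for $\rho^{\rm out}$. For fixed $t=\xi/\tau$, expand (\ref{near}) in powers of $\tau$. Each coefficient is $\big((t-1)/(t-\zeta)\big)^{1/3}$ times a Laurent polynomial in $t$, so it is a section for $\rho^{\rm in}$. The first expansion at $P_0$ and the second at $t=\infty$ are the same double series
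\[
f=\sum_{k\ge0,\ n\ge-k-2}c_{n,k}\,\xi^n\tau^k .
\]
Let $B$ be the corresponding formal sum of modes on $F_g$. The mode attached to $\xi^n$ lowers weights by $\frac n3+\frac12$. Insert $B$ in (\ref{sew}) to the left of $\lambda^{L(0)}e$. The term with indices $(n,k)$ then has order at least $k+\max(n,0)$ in $\tau$, up to a constant. So only finitely many terms contribute to each order.

The block condition for $\psi^{\rm out}$ identifies the resulting series with $\Psi_\lambda((s^{(\infty)}-s^{(1)})\mathbf m)$. For $\psi^{\rm in}$ we use $\lambda^{-L(0)}a_n\lambda^{L(0)}=\lambda^{n+1/2}a_n$ for $a\in H$. This is the effect of passing to the variable $x/\lambda$, apart from a factor $\lambda^{1/2}$ common to the three punctures. So the block condition for $\psi^{\rm in}$ identifies the same series with $\Psi_\lambda((s^{(0)}+s^{(\lambda)})\mathbf m)$.
\end{proof}

We can now prove the main result.

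\begin{thm}\label{main}
Let $\epsilon>0$. For all sufficiently large $q$, the algebra $V=U^G$ is a simple, self-contragredient, strongly finitely generated vertex operator algebra of CFT type, rational in the sense of Huang and Lepowsky, with the following property. There are intertwining operators $\Y_1,\Y_2$ among irreducible $V$-modules, and homogeneous vectors, such that
\[
\la m',\Y_1(m_1,z_1)\Y_2(m_2,z_2)m_0\ra
\]
diverges whenever $|z_2|\ge\epsilon|z_1|>0$. In particular, for $\epsilon<1$, the convergence and extension property fails for $V$.
\end{thm}

\begin{proof}
The properties of $V$ were proved in Theorem \ref{rational}. Put
\[
v_0=\frac3{(\zeta-1)q},\qquad\tau_0=\xi(v_0),\qquad\lambda_0=\tau_0^3,
\]
and take $q$ so large that $|\tau_0|<\delta$ and $|\lambda_0|<\epsilon$. At $v=v_0$ we have $b=1/q$, so the second factor in (\ref{f}) is $1$. Then $f$ has simple poles at $P_0$ and $P_1$ and a double zero at $P_\infty$. Its exponents at the three points over $\lambda_0$ are $\frac13$, $-\frac13$ and $0$. Hence $s_{\tau_0}$ is a nonzero combination of annihilation modes. By (\ref{surj}) it is surjective.

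Suppose that all the series $\Psi_\lambda(\mathbf m)$ converge for $0<|\lambda|<\epsilon$. They are then holomorphic functions of $\log\lambda$, and Lemma \ref{ward} holds as an identity of functions on a connected region containing $\tau_0$. Therefore $\Psi_{\lambda_0}$ vanishes on all vectors. By the $L(-1)$-derivative property,
\[
\frac{d^k}{d\lambda^k}\Psi_\lambda(\mathbf m)=\Psi_\lambda(m'\otimes m_1\otimes L(-1)^km_2\otimes m_0).
\]
So every $\Psi_\lambda(\mathbf m)$ vanishes to infinite order at $\lambda_0$, and thus identically. This contradicts the nonvanishing of the first coefficient in (\ref{sew}).

Hence, for some homogeneous vectors, the series $\Psi_\lambda(\mathbf m)$ has radius of convergence less than $\epsilon$. By Theorem \ref{modules} it is a finite sum of such series for intertwining operators among irreducible modules, and one of these also has radius less than $\epsilon$. The series at $(z_1,z_2)$ is a power of $z_1$ times the series at $(1,z_2/z_1)$. This proves the theorem.
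\end{proof}

\section{The tensor functors for $U^G$}

We keep $G$ and $V$ as in Section 5. Since $V$ is rational in the sense of Huang and Lepowsky, the $P(z)$ and $Q(z)$-tensor products of two modules exist. For either product, written $\boxtimes$, the multiplicity of an irreducible module is the corresponding fusion rule [HL1, HL2]. The last result uses only the scalar matrices $\zeta,\zeta^2\in G$. It reflects the familiar fact that fusion of $\beta\gamma$ modules adds spectral flow parameters (cf. [RW]).

\begin{thm}\label{nonassoc}
We have $F_{\zeta^2}\boxtimes(F_\zeta\boxtimes F_\zeta)=0$ and $(F_{\zeta^2}\boxtimes F_\zeta)\boxtimes F_\zeta\ne0$. Thus the $P(z)$ and $Q(z)$-tensor functors for $V$ admit no associativity isomorphisms.
\end{thm}

\begin{proof}
The element $\zeta$ is central in $G$. By Lemma \ref{rationalfn} and Proposition \ref{global}, any block for $V$ on $F_h'\otimes F_\zeta\otimes F_\zeta$ is a sum of blocks for $U$ with $\rho_0=\rho_1=\zeta$. This representation has the zero mode $(x(x-1))^{-1/3}e$, where $0\ne e\in E^*$. By Proposition \ref{free} and Theorem \ref{modules}, $F_\zeta\boxtimes F_\zeta=0$.

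For $\rho_0=\zeta$ and $\rho_1=\zeta^2$, a zero mode would be $(x/(x-1))^{\pm1/3}$ times a polynomial of negative degree. So there is none, and there is a block on $U'\otimes F_{\zeta^2}\otimes F_\zeta$ that is nonzero on the lowest weight vectors. Since $\one\in V$, the module $V$ is a summand of $F_{\zeta^2}\boxtimes F_\zeta$. Hence $(F_{\zeta^2}\boxtimes F_\zeta)\boxtimes F_\zeta$ contains $V\boxtimes F_\zeta\cong F_\zeta$.
\end{proof}

\end{document}
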